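\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
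\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\norm}{norm}

\title{Theta series and the cubic moment for $\PGL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F66; Secondary 11F70, 11F27}

\begin{document}

\begin{abstract}
  We give a short proof of Nelson's Weyl-type bound for quadratic
  twists of automorphic $L$-functions on $\PGL_2$ over any number
  field, with polynomial dependence on the form being twisted.  The
  same argument gives his bound for Hecke characters of cubefree
  conductor.  We majorize the cubic moment by the $L^1$-norm of a theta
  series on $2\times2$ matrices, and estimate that norm by Poisson
  summation and orthogonality of characters.  No reciprocity formula is
  used and no integral is regularized.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

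\subsection{Overview and motivation}
Conrey--Iwaniec \cite{CI} reached the Weyl exponent for quadratic
twists over $\mathbb{Q}$ by estimating a cubic moment of nonnegative
central values.  Nelson \cite[Thm 1.1]{Nel} extended their bound to
all number fields:

\begin{theorem}[Nelson]\label{thm:CI}
  For each number field $F$ there is a constant $B$ with the following
  property.  If $\sigma$ is a cuspidal or unitary Eisenstein
  representation of $\PGL_2$ over $F$, and $\chi$ is a quadratic Hecke
  character of $F$, then
  \[
    L(\sigma\otimes\chi,1/2)\ll_{F,\eps}C(\sigma)^{B}\,C(\chi)^{1/3+\eps}.
  \]
  Consequently $L(\chi,1/2)\ll_{F,\eps}C(\chi)^{1/6+\eps}$.
\end{theorem}

Here $C$ is the analytic conductor, a product of local factors.
Nelson's proof rests on an exact formula of Motohashi type, which
expresses the cubic moment as a fourth moment of Hecke $L$-functions
plus fifteen degenerate terms.  Our purpose is to show that an
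inequality suffices, and that the inequality is much easier to prove.
It gives the following statement.  We write $\cI(\mu)$ for the
normalized induction of $\mu\boxtimes\mu^{-1}$.

\begin{theorem}\label{thm:main}
  Let $\pi_0$ be a cuspidal or unitary Eisenstein representation of
  $\PGL_2$ over a number field $F$.  Let $\fq=\prod_v\fp_v^{n_v}$ be a
  cubefree ideal such that for each $v\mid\fq$ we have
  $\pi_{0,v}\cong\cI(\mu_v)$, with $\mu_v$ of conductor $\fp_v^{n_v}$.
  Set $Q:=\norm(\fq)$ and $M:=\prod_{v\nmid\fq}C(\pi_{0,v})$, the
  infinite places included.  Then
  \[
    L(\pi_0,1/2)\ll_{F,\eps}M^{O(1)}Q^{1/3+\eps},
  \]
  where the exponent of $M$ depends only on $F$.
\end{theorem}

\begin{proof}[Proof that Theorem \ref{thm:main} implies Theorem \ref{thm:CI}]
  Take $\pi_0=\sigma\otimes\chi$, and let $\fq$ be the product of the
  odd primes at which $\chi$ ramifies and $\sigma$ does not.  The local
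  hypothesis holds, and $Q\leq C(\chi)$.  At every place
  $C(\pi_{0,v})\ll C(\sigma_v)C(\chi_v)^2$, with constant $1$ if $v$ is
  finite \cite{BH}.  We have $C(\chi_v)\ll1$ for $v\mid2\infty$, and
  $C(\chi_v)\leq C(\sigma_v)$ for the other $v\nmid\fq$.  Thus
  $M\ll C(\sigma)^3$.  For the last assertion, induce $\sigma$ from the
  trivial character.
\end{proof}

Taking $\pi_0=\cI(\chi)$, we also recover \cite[Thm 1.6]{Nel}, which is
the case of trivial $\chi_\infty$ in the following:

\begin{corollary}
  A unitary Hecke character $\chi$ of $F$ with cubefree finite conductor
  satisfies
  $L(\chi,1/2)\ll_{F,\eps}C(\chi_\infty)^{O(1)}C(\chi)^{1/6+\eps}$.
\end{corollary}

\subsection{The strategy}
We describe the argument informally for $F=\mathbb{Q}$ and prime $Q$.
The Hecke operator $\sum_nT_n n^{-1/2}$ acts on an automorphic
representation $\pi$ by the nonnegative scalar $L(\pi,1/2)$.  Its
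kernel is a sum over integral $2\times2$ matrices.  We integrate both
variables of the kernel over a \emph{compact} piece of the diagonal
torus.  As that piece grows, the two integrals contribute
$L(\pi,1/2)^2$.  By Fatou's lemma, the cubic moment is at most the
$L^1$-norm of a theta series $\Theta$ on a three-dimensional torus.

The matrices $\sm abcd$ in $\Theta$ carry a weight modulo $Q$, which
selects the family.  The main point is that this weight is, at
\emph{every} matrix, a linear combination of the functions
\[
  \omega(a)\hat\omega(b)\hat\omega(c)\omega(d)
  \quad\text{and}\quad
  \hat\omega(a)\omega(b)\omega(c)\hat\omega(d)
\]
with coefficients $O(1/Q)$.  Here $\omega$ runs over the Dirichlet
characters modulo $Q$ and $\hat\omega$ is the unitary finite Fourier
transform.  Thus $\Theta$ is a sum of products of four one-variable
theta series.  The nontrivial $\omega$ are handled by orthogonality.
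For trivial $\omega$, Poisson summation in two of the four variables
leaves theta series without constant term, which we bound trivially.
Each part contributes $O(Q^\eps)$ to the $L^1$-norm.  This is the
required bound, since the members of the family have weight about $1/Q$.

\subsection{Further remarks}
The closest earlier work is that of Wu \cite{Wu}.  Extending
Bruggeman--Motohashi \cite{BM}, he derived a Motohashi-type formula
from a kernel on $2\times2$ matrices, with one Godement--Jacquet and
two Hecke integrals on the spectral side.  We take that kernel from
him.  He subtracts its constant terms and continues meromorphically in
three variables, which leaves degenerate terms on both sides.  His
formula yields Weyl-type bounds over totally real fields
\cite{BFW,WX}; unlike ours, these are also subconvex in the
archimedean parameters.  Yang \cite{Yang} derives a reciprocity formula
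from Fourier expansions on $\GL_3$, again with degenerate and residual
terms.

What is new here is the expansion above (Lemma \ref{lem:expansion}) and
its consequence that the complete theta series, with nothing
subtracted, is absolutely integrable and small
(Proposition \ref{prop:theta}).  This replaces the regularized spectral
theory, the transforms between weights, the analysis of degenerate
terms, and the fourth moment bound for Hecke $L$-functions quoted in
\cite[\S4.1]{Nel}.  We neither use nor reprove the general moment
identity of \cite{Nel}.

Several other ingredients are borrowed.  The projector at primes
dividing $\fq$ is that of \cite[\S3.2]{Nel}, translated by a unipotent
element as in \cite{BFW}.  The archimedean test vector is a bump
function in the Kirillov model, as in \cite{Ven,MV}, and the unipotent
convolution applied to it is a variant of \cite[\S2.9]{Nel}.  The
two-variable character sum in the appendix is a form of that in
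\cite{CI,PY}.  Xi \cite{Xi} observed that such sums are hypergeometric.

\subsection{Organization of this paper}
In \S\ref{sec:local} we choose the test functions.  In
\S\ref{sec:reduction} we deduce Theorem \ref{thm:main} from the
estimate for $\Theta$, which is proved in \S\ref{sec:theta}.  Appendix
\ref{sec:app} contains the finite calculation behind Lemma
\ref{lem:expansion}.

\subsection{General notation and conventions}\label{sec:notation}

\subsubsection{Fields, groups and measures}
We call a quantity \emph{fixed} if it depends only on $F$ and $\eps$.
Implied constants are fixed, and exponents $O(1)$ depend only on $F$.
The value of $\eps$ may vary.  Let $\A$ be the adele ring of $F$ and
$\psi$ the standard character of $\A/F$.  Fourier transforms
$\hat\beta(x)=\int\beta(y)\psi(xy)\,dy$ use self-dual measures.  At a
finite place $v$ we write $\fo_v,\fp_v,\varpi_v,q_v$ as usual, and
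$\fp_v^{-d_v}$ for the conductor of $\psi_v$.  Set
\[
  G:=\PGL_2,\quad [G]:=G(F)\backslash G(\A),\quad
  [A]:=\A^\times/F^\times,\quad
  a(y):=\sm y001,\quad n(x):=\sm1x01.
\]
The groups $\fo_v^\times$ and $K_v:=G(\fo_v)$ have volume one, and
adelic groups carry the product measures.  A general matrix is written
$\sm abcd$.  The subgroup $K_0(\fp_v^n)$ of $\GL_2(\fo_v)$, or of
$K_v$, is defined by $c\in\fp_v^n$.

We call $\pi$ \emph{standard} if it is cuspidal on $G$ or equal to
$\cI(\eta)$ for a unitary character $\eta$ of $[A]$.  In the first case
it carries the norm of $L^2([G])$.  In the second it carries the
induced norm, and we identify its vectors with their Eisenstein series
when $\eta^2\neq1$.  We write $L$ for finite $L$-functions and
$L^{(S)}$ for Euler products outside $S$.

\subsubsection{Local theory}\label{sec:localfacts}
We use the following textbook facts \cite{JL,JS,Cas,Sch}.  Realize a
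local component $\pi_v$ of a standard $\pi$ in its $\psi_v$-Whittaker
model, and put $W(y):=W(a(y))$.  Every function in
$C_c^\infty(F_v^\times)$ arises in this way, and
$\|W\|^2:=\int|W(y)|^2\,d^\times y$ is an invariant norm.  Since
$\pi_v$ is $7/64$-tempered \cite{BB}, the integral
$Z(W):=\int W(y)\,d^\times y$ converges absolutely, and
$L(\pi_v,1/2)\asymp1$ for finite $v$.  For infinite $v$, let $\lambda$
run over the Casimir eigenvalues of $\pi_v$.  Then $C(\pi_v)\geq2$, and
each of $C(\pi_v)$ and $2+\max|\lambda|$ is at most a fixed power of
the other.

Let $v$ be finite, let $n\geq1$, and let $\pi'$ be a unitary twist of
$\pi_v$, with central character $\omega'$.  Then $\pi'$ has a nonzero
vector on which $K_0(\fp_v^n)$ acts by $\omega'(d)$ if and only if
$C(\pi')\leq q_v^n$, in which case the newvector $W^\circ$ is such a
vector.  If $d_v=0$, then $W^\circ(y)$ is $\fo_v^\times$-invariant, is
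supported on $\fo_v$, and has Mellin transform $L(\pi',1/2+s)$.  Hence
$W^\circ(1)=1$ and $\|W^\circ\|\asymp|Z(W^\circ)|\asymp1$.  The last
estimates hold for any $d_v$, since changing $\psi_v$ only translates
the function $W^\circ(y)$.

\subsubsection{Global theory}\label{sec:globalfacts}
For $u\in C_c^\infty([G])$ and standard $\pi$, define $u_\pi\in\pi$ by
$\langle\varphi,u_\pi\rangle=\int_{[G]}\varphi\bar u$.  On functions
orthogonal to the characters $\eta\circ\det$, the map
$u\mapsto(u_\pi)$ is an equivariant isometry into a direct integral
$\int_\pi$ \cite{GJ}.  The measure is counting measure on the cuspidal
$\pi$ and a Haar measure in $\eta$ on the $\cI(\eta)$.

Suppose that $\pi$ and $\psi$ are unramified outside a finite set $S$
containing the infinite places.  Let $\varphi\in\pi$ have Whittaker
function $\prod_vW_v$, with $W_v=W^\circ$ for $v\notin S$.  By
\cite[\S2.2]{MV},
\begin{equation}\label{eq:norm}
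  \|\varphi\|^2\leq\exp(O(\#S))\,\cL(\pi)\prod_{v\in S}\|W_v\|^2.
\end{equation}
Here $\cL(\pi):=L(\ad\pi,1)$ for cuspidal $\pi$, in which case
$\cL(\pi)\ll C(\pi)^\eps$ (see also \cite{Li}), and
$\cL(\cI(\eta)):=|L(\eta^2,1)|^2$ for $\eta^2\neq1$.  We use the
convexity bound freely.

\subsubsection{Two deeper inputs}
As in all earlier treatments, we need the nonnegativity of central
values and one consequence of Deligne's theorem.

First, $L(\pi,1/2)\geq0$ for every cuspidal $\pi$ on $G$ \cite{Guo},
while $L(\cI(\eta),1/2)=|L(\eta,1/2)|^2$.  The local factors
$L(\pi_v,s)$ are real, finite and nonzero for $s\geq1/2$, hence
positive there.  Thus
\begin{equation}\label{eq:positive}
  L^{(S)}(\pi,1/2)\geq0\quad\text{for all standard }\pi.
\end{equation}

Second, let $\psi_0$ be a nontrivial additive character of
$\mathbb{F}_q$.  Let $\alpha_i,\beta_j$ $(1\leq i,j\leq3)$ be
characters of $\mathbb{F}_q^\times$ with $\alpha_i\neq\beta_j$ for all
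$i,j$.  By \cite[Thm 8.4.2]{Katz} (see also \cite[\S2.3]{Xi}),
\begin{equation}\label{eq:katz}
  \Bigl|\sum_{x_1x_2x_3=y_1y_2y_3\neq0}\ \prod_{i=1}^3
  \alpha_i(x_i)\bar\beta_i(y_i)\psi_0(x_i-y_i)\Bigr|\leq3q^{5/2}.
\end{equation}

\section{Local weights}\label{sec:local}
We adopt the setting of Theorem \ref{thm:main}.  Deleting from $\fq$
the primes with $d_v>0$ changes $M$ by a bounded factor, so we assume
there are none.  We also assume $Q>1$, since otherwise the convexity
bound suffices.  Let $S_1\neq\emptyset$ be the set of primes dividing
$\fq$.  Let $S_0$ consist of the infinite places and the places outside
$S_1$ where $\pi_0$ or $\psi$ ramifies, and set $S:=S_0\cup S_1$.  Then
$\exp(O(\#S))\ll(MQ)^\eps$.

If $\pi_0$ is cuspidal, then by a \emph{target} we mean $\pi_0$ itself.
If $\pi_0=\cI(\eta_0)$, then we take $\mu_v=\eta_{0,v}$, and the
targets are the $\cI(\eta_0|.|^{it})$ with $-1\leq t\leq1$.

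\subsection{Construction of test functions}
We define $\phi=\otimes_v\phi_v\in C_c^\infty(G(\A))$ as follows.
\begin{itemize}
\item For $v\notin S$, let $\phi_v:=1_{K_v}$.
\item For $v\in S_1$, let $\chi_v$ be a unitary character of
  $F_v^\times$ that agrees with $\mu_v$ on $\fo_v^\times$.  Let
  $J_v\leq K_v$ be defined by $a+b\equiv c+d\pmod{\fp_v^{n_v}}$.  It is
  the stabilizer of the line through $\binom11$ modulo $\fp_v^{n_v}$,
  so $g\mapsto\chi_v((a+b)(c+d)/\det g)$ is a character of $J_v$.  Let
  $\phi_v$ be $[K_v:J_v]$ times this character, extended by zero.
\item For finite $v\in S_0$, let $n_v\geq1$ be minimal with
  $C(\pi_{0,v})\leq q_v^{n_v}$.  Let $\phi_v$ be the multiple of
  $1_{K_0(\fp_v^{n_v})}$ of integral one.
\item For infinite $v$, fix a nonzero $\rho_v\in C_c^\infty(F_v)$ of
  integral zero.  Let $\phi_v'\geq0$ be a standard bump function of
  integral one on the ball of radius $M^{-B_0}$ about the identity,
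  where $B_0$ is large in terms of $F$.  Set
  $\phi_v(g):=\int\rho_v(x)\phi_v'(n(-x)g)\,dx$.
\end{itemize}

\subsection{Lower bounds for Hecke integrals}
\begin{lemma}\label{lem:lower}\leavevmode
  \begin{enumerate}[(i)]
  \item Let $\pi$ be a target and $v\in S$.  There is a unit vector
    $W_v\in\pi_v$ for which $|Z(\pi_v(\phi_v)W_v)|$ is
    $\gg q_v^{-n_v/2}$ if $v\in S_1$, and $\gg1$ if $v\in S_0$.
  \item Let $v\in S_1$, and let $\eta$ be an unramified unitary
    character of $F_v^\times$.  Then $\phi_v$ annihilates $\cI(\eta)$,
    and also $\eta\circ\det$ when $\eta^2=1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We drop the subscript $v$.  Suppose first that $v\in S_1$.  With
  $g_0:=n(1)a(\varpi^n)$ we have $J=g_0K_0(\fp^n)g_0^{-1}$, and the
  character of $J$ corresponds to the nontrivial character $\chi(d/a)$
  of $K_0(\fp^n)$.  Thus $\pi(\phi)$ projects onto the vectors
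  $\pi(g_0)(\chi(\det)W')$, where $W'\in\pi\otimes\chi^{-1}$ transforms
  under $K_0(\fp^n)$ by $\chi^{-2}(d)$.  Nonzero such vectors exist
  exactly when $C(\pi\otimes\chi^{-1})\leq q^n$.  This gives (ii),
  since $C(\cI(\eta)\otimes\chi^{-1})=q^{2n}$.  For a target,
  $C(\pi\otimes\chi^{-1})=C(\chi^{-2})\leq q^n$, so we may take
  $W'=W^\circ$.  The resulting vector $W$ has norm $\asymp1$, and
  \[
    Z(W)=\int\psi(y/\varpi^n)\chi(y)W^\circ(y)\,d^\times y
    =\int_{\fo^\times}\psi(y/\varpi^n)\chi(y)\,d^\times y
  \]
  is a Gauss sum of magnitude $\asymp q^{-n/2}$.

  For finite $v\in S_0$, take the normalized newvector.

  Let $v$ be infinite.  Since $\hat\rho(0)=0$, we have
  $\hat\rho\in L^2(F_v^\times,d^\times y)$.  Fix
  $W\in C_c^\infty(F_v^\times)$ with $\int\hat\rho W\,d^\times y=1$ and
  regard it as a vector in $\pi$.  As functions on $F_v^\times$, we
  have $\pi(\phi)W=\hat\rho\cdot\pi(\phi')W$.  By Cauchy--Schwarz,
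  \begin{equation}\label{eq:arch}
    |Z(\pi(\phi)W)-1|\ll\|\pi(\phi')W-W\|\ll M^{-B_0}\max_X\|XW\|,
  \end{equation}
  where $X$ runs over a basis of the complexified Lie algebra.  That
  algebra consists of one or two copies of $\mathfrak{sl}_2$, each with
  a standard basis $X_+,X_0,X_-$.  Here $X_+$ multiplies by a nonzero
  constant times $y$ (or $\bar y$), and $X_0$ acts by $2y\partial_y$
  (or $2\bar y\partial_{\bar y}$).  The Casimir relation
  $4X_+X_-W=(\lambda-X_0^2+2X_0)W$ then determines $X_-W$.  Hence
  $\|XW\|\ll1+|\lambda|\ll M^{O(1)}$.  Since $M\geq2$, the left side of
  \eqref{eq:arch} is at most $1/2$ for large $B_0$.
\end{proof}

\subsection{A function on $2\times2$ matrices}\label{sec:Phi}
Set $\phi_v^*(g):=\overline{\phi_v(g^{-1})}$ and
$f_v:=\phi_v*\phi_v^*$, so that $f_v=\phi_v$ for finite $v$.  We define
$\Phi=\otimes_v\Phi_v\in C_c^\infty(M_2(\A))$.  For $v\notin S$, let
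$\Phi_v:=1_{M_2(\fo_v)}$.  For finite $v\in S$, let $\Phi_v$ be the
pullback of $f_v$ to $\GL_2(\fo_v)$, extended by zero.  For infinite
$v$, let
\[
  \Phi_v(g):=f_v(g)\,\kappa_v(|\det g|),
\]
where $\kappa_v\in C_c^\infty(\mathbb{R}_{>0})$ is fixed with
$\int\kappa_v(|z|^2)|z|^2\,d^\times z=1$.  This function is supported
in a fixed compact subset of $\GL_2(F_v)$, and its derivatives of order
$j$ are $\ll_jM^{O_j(1)}$.

Define $\Phi^\flat$ by replacing $\Phi_v$, for each $v\in S_1$, with
\[
  \Phi_v^\flat(g):=\int_{x,y\in\fo_v^\times}
  \Phi_v(a(y)^{-1}ga(x))\,d^\times x\,d^\times y.
\]
For $v\in S_1$ and a character $\omega$ of
$(\fo_v/\fp_v^{n_v})^\times$, define functions on $F_v$ by
\[
  \omega^{(+)}:=\omega\cdot1_{\fo_v^\times},\qquad
  \omega^{(-)}(x):=1_{\fo_v}(x)\,q_v^{-n_v/2}
  \sum_{y\in(\fo_v/\fp_v^{n_v})^\times}\omega(y)\psi_v(xy/\varpi_v^{n_v}).
\]
The following lemma is proved in Appendix \ref{sec:app}.

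\begin{lemma}\label{lem:expansion}
  For $v\in S_1$ there are coefficients $c_\pm(\omega)$, bounded by an
  absolute constant, such that for all $a,b,c,d\in F_v$,
  \[
    \Phi_v^\flat\sm abcd=q_v^{-n_v}\sum_{\pm}\sum_\omega c_\pm(\omega)\,
    \omega^{(\pm)}(a)\,\omega^{(\mp)}(b)\,\omega^{(\mp)}(c)\,\omega^{(\pm)}(d).
  \]
\end{lemma}

\section{Reduction of the proof of the main theorem}\label{sec:reduction}

\subsection{The basic inequality}
Let $T:=\{t\in[A]^4:t_1t_4=t_2t_3\}$.  Any three coordinates identify
$T$ with $[A]^3$, and all choices give the same Haar measure.  For
$t\in T$, set
\[
  \Theta(t):=|t_1t_2t_3t_4|^{1/2}\sum_{\xi\in F^4}
  \Phi^\flat\begin{pmatrix}t_1\xi_1&t_2\xi_2\\t_3\xi_3&t_4\xi_4\end{pmatrix}.
\]
We prove the next estimate in \S\ref{sec:theta}, without automorphic
forms.

\begin{proposition}\label{prop:theta}
  We have $\int_T|\Theta|\ll M^{O(1)}Q^\eps$.
\end{proposition}

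For $Y>1$, let $A_Y$ be the compact set $\{y\in[A]:1/Y\leq|y|\leq Y\}$.
Define $u=u^Y\in C_c^\infty([G])$ by
\[
  u(g):=\int_{A_Y}\sum_{\gamma\in G(F)}
  \overline{\phi(a(y)^{-1}\gamma g)}\,d^\times y.
\]
Write $R$ for right translation.  For continuous $\varphi$ on $[G]$,
unfolding gives
\begin{equation}\label{eq:u}
  \int_{[G]}\varphi\bar u=\int_{A_Y}(R(\phi)\varphi)(a(y))\,d^\times y.
\end{equation}

\begin{proposition}\label{prop:basic}
  For every $Y$, we have
  $\int_\pi L^{(S)}(\pi,1/2)\|u_\pi\|^2\leq\int_T|\Theta|$.
\end{proposition}
\begin{proof}
  Choose $v\in S_1$.  For $\varphi=\eta\circ\det$, the right side of
  \eqref{eq:u} vanishes.  This follows from Lemma \ref{lem:lower}(ii)
  if $\eta_v$ is unramified, and from the stability of $A_Y$ under
  $\fo_v^\times$ otherwise.  So only standard $\pi$ occur in $u$.
  Consider
  \[
    I(s):=\int_\pi L^{(S)}(\pi,1/2+s)\|u_\pi\|^2.
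  \]
  If $\pi=\cI(\eta)$ and $u_\pi\neq0$, then $\eta_v$ is ramified, by
  the same lemma.  Thus every $L$-function that occurs is entire.  The
  $\pi$ that occur have bounded finite conductor.  Applying Parseval
  to the images of $u$ under powers of the Casimir operators, we see
  that $\int_\pi C(\pi)^N\|u_\pi\|^2<\infty$ for all $N$.  By the
  convexity bound, $I(s)$ is entire.  No uniformity is needed here.

  Let $\Re(s)>1$.  The function
  \[
    h_s(g):=\prod_{v\notin S}\int_{F_v^\times}
    \Phi_v(zg_v)|\det(zg_v)|^{1+s}\,d^\times z
  \]
  is integrable on $\prod'_{v\notin S}G(F_v)$.  It is the generating
  series of the Hecke operators, and acts on vectors of $\pi$ that are
  spherical outside $S$ by $L^{(S)}(\pi,1/2+s)$.  With
  $f_S:=\otimes_{v\in S}f_v$, we obtain
  \[
    I(s)=\langle R(h_s)u,u\rangle=\int_{x,y\in A_Y}\sum_{\gamma\in G(F)}
    (f_S\otimes h_s)(a(y)^{-1}\gamma a(x))\,d^\times x\,d^\times y.
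  \]
  This converges absolutely, by the same calculation with $|\phi|$ and
  $h_{\Re(s)}$.  By construction,
  \[
    \kappa(s)(f_S\otimes h_s)(g)
    =\int_{\A^\times}\Phi(zg)|\det(zg)|^{1+s}\,d^\times z,
  \]
  where
  $\kappa(s):=\prod_{v\mid\infty}\int\kappa_v(|z|^2)|z|^{2+2s}\,d^\times z$
  is entire and $\kappa(0)=1$.  We fold the $z$-integral to $[A]$, so
  that $\gamma$ runs over $\GL_2(F)$.  We may extend the sum to
  $M_2(F)$, because $\Phi_v$ vanishes on singular matrices for
  $v\in S$.  We may replace $\Phi$ with $\Phi^\flat$, because $A_Y$ is
  stable under the local units.  Therefore
  \begin{equation}\label{eq:identity}
    \kappa(s)I(s)=\int_{x,y\in A_Y}\int_{z\in[A]}
    \Theta(zx/y,\,z/y,\,zx,\,z)\,|z^2x/y|^s
    \,d^\times z\,d^\times x\,d^\times y.
  \end{equation}
  The argument of $\Theta$ defines a measure-preserving isomorphism
  $[A]^3\to T$.  Since $\Phi^\flat$ has compact support and vanishes at
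  $0$, the integrand vanishes when $|z|$ is large in terms of $Y$.  By
  Proposition \ref{prop:theta}, the right side of \eqref{eq:identity}
  is therefore holomorphic for $\Re(s)>0$ and continuous for
  $\Re(s)\geq0$.  So \eqref{eq:identity} holds at $s=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\pi$ be a target, with $\eta^2\neq1$ if $\pi=\cI(\eta)$.  Let
$\varphi\in\pi$ be the vector attached, as in \S\ref{sec:globalfacts},
to the $W_v$ of Lemma \ref{lem:lower}.  Put $\varphi':=R(\phi)\varphi$.
We claim that
\begin{equation}\label{eq:hecke}
  \lim_{Y\to\infty}\int_{A_Y}\varphi'(a(y))\,d^\times y
  =L^{(S)}(\pi,1/2)\prod_{v\in S}Z(\pi_v(\phi_v)W_v).
\end{equation}
To see this, replace $\varphi'(a(y))$ with its average over
$y\fo_v^\times$ for some $v\in S_1$; the integrals do not change.  If
$\pi=\cI(\eta)$, then the constant term of any vector, evaluated at
$a(y)$, is a combination of $|y|^{1/2}\eta^{\pm1}(y)$.  The average
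kills it, since $\eta_v$ is ramified.  So in all cases the averaged
function decays rapidly as $|y|\to\infty$.  It also decays rapidly as
$|y|\to0$, because $\varphi'(a(y))=\varphi'(a(1/y)\sm0110)$.  Its
Mellin transform is thus entire.  For large $\Re(s)$ it unfolds to
$L^{(S)}(\pi,1/2+s)$ times the local Mellin transforms at $S$, which
converge for $\Re(s)\geq0$.  This proves \eqref{eq:hecke}.

By \eqref{eq:u}, the integral in \eqref{eq:hecke} equals
$\langle\varphi,u^Y_\pi\rangle$.  Cauchy--Schwarz, \eqref{eq:norm} and
Lemma \ref{lem:lower} now give
\[
  \liminf_{Y\to\infty}\|u^Y_\pi\|^2
  \gg(MQ)^{-\eps}\frac{L(\pi,1/2)^2}{Q\,\cL(\pi)}.
\]
In Proposition \ref{prop:basic} we discard every $\pi$ that is not a
target, as \eqref{eq:positive} permits.  Fatou's lemma and Proposition
\ref{prop:theta} yield
\begin{equation}\label{eq:cubic}
  \int_{\pi\,:\,\text{target}}\frac{L(\pi,1/2)^3}{\cL(\pi)}
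  \ll M^{O(1)}Q^{1+\eps}.
\end{equation}
Since $C(\pi_0)=MQ^2$, this proves the theorem for cuspidal $\pi_0$.

Let $\pi_0=\cI(\eta_0)$ and $\ell(t):=L(\eta_0,1/2+it)$, an entire
function.  Let $t_0$ be the real number with
$\eta_0^2|.|^{2it_0}=1$ if there is one, and $0$ otherwise.  By
convexity, $L(\eta_0^2,1+2it)\ll(MQ)^\eps/\min(1,|t-t_0|)$ on
$[-1,1]$.  So \eqref{eq:cubic} gives
\begin{equation}\label{eq:sixth}
  \int_{-1}^1|\ell(t)|^6\min(1,|t-t_0|)^2\,dt\ll M^{O(1)}Q^{1+\eps}.
\end{equation}
Also by convexity, $\ell(t)\ll(MQ)^{O(1)}$ on the disc $|t|\leq2$.
Hence a Taylor polynomial $P$ of $\ell$, of degree at most
$N\ll\log(MQ)$, satisfies $|P-\ell|\leq1$ on $[-1,1]$.  Let $P_0$ be
the maximum of $|P|$ on that interval.  Markov's inequality
$|P'|\leq N^2P_0$ shows that $|P|\geq P_0/2$ on a subinterval of length
$1/(2N^2)$.  So either $P_0\leq4$, or the integral in \eqref{eq:sixth}
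is $\gg P_0^6N^{-6}$.  In both cases
$\ell(0)=P(0)\ll M^{O(1)}Q^{1/6+\eps}$.  Since
$L(\pi_0,1/2)=|\ell(0)|^2$, the proof is complete. \qed

\section{Estimates for theta series}\label{sec:theta}
Here we prove Proposition \ref{prop:theta}.

\subsection{Counting}
For $x\in\A$, set $w(x):=\prod_vw_v(x_v)$, where $w_v:=1_{\fo_v}$ for
finite $v$ and $w_v(x):=\max(1,|x|_v)^{-1}$ for infinite $v$.  Then
\begin{equation}\label{eq:w}
  w\leq1,\qquad w(x)w(y)\leq w(xy),\qquad w(x)w(y)\ll w(x-y).
\end{equation}

\begin{lemma}\label{lem:count}
  Fix $\delta\in(0,1)$.  For all $x,y\in\A^\times$,
  \[
    \sum_{\xi\in F^\times}w(x\xi)^3\ll|x|^{-1-\delta},\qquad
    \sum_{\xi\in F^\times}w(x\xi)w(y/\xi)\ll|xy|^{-\delta}.
  \]
\end{lemma}
\begin{proof}
  Fix a compact neighborhood $U$ of $1$ in $\A^\times$.  Multiplication
  by an element of $U$ changes $w$ and $|.|$ by bounded factors.  The
  sets $\xi U$ have bounded overlap, since $F^\times$ is discrete.
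  Thus $|x|^{1+\delta}$ times the first sum is
  $\ll\int_{\A^\times}w(z)^3|z|^{1+\delta}\,d^\times z\ll\zeta_F(1+\delta)$.
  Likewise the second sum is
  $\ll\prod_v\int w_v(z)w_v(x_vy_v/z)\,d^\times z$.  At a finite place
  the factor is $\max(0,1+\ord_v(x_vy_v))$.  This is
  $\ll|x_vy_v|_v^{-\delta}$, with constant $1$ once $q_v^\delta\geq2$.
  At an infinite place the same bound follows from
  $w_v(x_vy_v/z)\leq|z/(x_vy_v)|_v^\delta$.
\end{proof}

\subsection{Theta series in one variable}
For an ideal $\fd\mid\fq$, let $\varpi_\fd$ be the idele with
components $\varpi_v^{\ord_v\fd}$ at $S_1$ and $1$ elsewhere.  Let $m$
be the idele with components $\varpi_v^{n_v+d_v}$ at the finite places
of $S_0$ and $1$ elsewhere, so that $1\leq|m|^{-1}\ll M$.  Write
$F_{S_i}:=\prod_{v\in S_i}F_v$.  We call a Schwartz function $\beta$ on
$F_{S_0}$ \emph{controlled} if
\[
  |\beta(x)|,\ |\hat\beta(x)|\leq\prod_{v\in S_0}w_v(m_vx_v)^7.
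\]
Then $\hat\beta$ is controlled too.  For a Schwartz function $\alpha$
on $F_{S_1}$ and $t\in[A]$, set
\[
  \theta(\beta,\alpha,t):=|t|^{1/2}\sum_{\xi\in F}
  \Bigl(\beta\otimes\alpha\otimes\bigotimes_{v\notin S}1_{\fo_v}\Bigr)(t\xi).
\]
Define the unitary dilation
$D_\fd\alpha(x):=\norm(\fd)^{1/2}\alpha(x/\varpi_\fd)$.  By the
definition and by Poisson summation, respectively,
\begin{equation}\label{eq:dilate}
  \theta(\beta,D_\fd\alpha,t)=\theta(\beta,\alpha,t/\varpi_\fd),\qquad
  \theta(\beta,\alpha,t)=\theta(\hat\beta,\hat\alpha,1/t).
\end{equation}

Let $\omega=(\omega_v)$ be a character of
$\prod_{v\in S_1}(\fo_v/\fp_v^{n_v})^\times$, and let $\one$ be the
trivial one.  For $e\in\{\pm\}^{S_1}$, put
$\omega^{(e)}:=\otimes_v\omega_v^{(e_v)}$.  Put
$\omega^\circ:=\otimes_v\omega_v^\circ$, where $\omega_v^\circ$ is
$1_{\fo_v}$ if $\omega_v$ is trivial and $\omega_v^{(+)}$ otherwise.
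If $\omega$ has conductor $\fc$, then
$D_\fc\widehat{\omega^\circ}$ is a unimodular multiple of
$\bar\omega^\circ$.  Also $D_\fq\widehat{\one^{(-e)}}=\one^{(e)}$.
Hence
\begin{equation}\label{eq:poisson}
  |\theta(\beta,\omega^\circ,t)|
  =|\theta(\hat\beta,\bar\omega^\circ,\varpi_\fc/t)|,\qquad
  \theta(\beta,\one^{(-e)},t)=\theta(\hat\beta,\one^{(e)},\varpi_\fq/t).
\end{equation}

We can express $\omega^{(e)}$ through primitive characters.  Work at
one place, dropping the subscript.  If $\omega$ has conductor $\fp^j$
with $j\geq1$, then $\omega^{(+)}=\omega^\circ$, and $\omega^{(-)}$ is
a unimodular multiple of $D_{\fp^{n-j}}\bar\omega^\circ$.  For the
trivial character,
\[
  \one^{(+)}=1_\fo-q^{-1/2}D_\fp1_\fo,\qquad
  \one^{(-)}=D_{\fp^n}1_\fo-q^{-1/2}D_{\fp^{n-1}}1_\fo.
\]
Taking the product over $S_1$, we find
\begin{equation}\label{eq:primitive}
  \omega^{(e)}=\sum_{\fd\mid\fq}a_\fd\,D_\fd(\omega_e)^\circ,
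  \qquad|a_\fd|\leq1,
\end{equation}
where $\omega_e$ is obtained from $\omega$ by inverting the components
with $e_v=-$.  The map $\omega\mapsto\omega_e$ permutes the characters
of any given conductor.

\subsection{A fourth moment}
Fix a small $\delta>0$ and set $\Delta(r):=\min(r,1/r)^\delta$.  The
norm-one idele classes form a compact group, so
$\int_{[A]}\Delta(r|t|)\,d^\times t\ll1$ uniformly in $r>0$.

\begin{lemma}\label{lem:fourth}
  Let $\beta$ be controlled, and let $\fc\mid\fq$ have norm $C>1$.
  Then
  \[
    E_\fc(\beta,t):=\Bigl(\sum_{\omega\text{ of conductor }\fc}
    |\theta(\beta,\omega^\circ,t)|^4\Bigr)^{1/4}
    \ll M^{O(1)}Q^{1/4+\delta}\Delta(C^{1/2}|t|).
  \]
\end{lemma}
\begin{proof}
  By \eqref{eq:poisson} we may assume that $C^{1/2}|t|\geq1$.  The term
  $\xi=0$ of each theta series vanishes, since $C>1$.  Square the theta
  series and group its terms according to $\nu=\xi_1\xi_2\in F^\times$.
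  Put $x:=mt$.  By \eqref{eq:w} and Lemma \ref{lem:count}, the
  coefficient of $|t|\,\omega^\circ(t^2\nu)$ has magnitude at most
  \[
    \sum_{\xi_1\xi_2=\nu}w(x\xi_1)^7w(x\xi_2)^7
    \ll|x|^{-2\delta}w(x^2\nu)^6.
  \]
  The coefficients are the same for all $\omega$ of conductor $\fc$.
  We enlarge the sum to all characters modulo $\fc$ and apply
  orthogonality:
  \[
    E_\fc(\beta,t)^4\ll C|t|^2|x|^{-4\delta}
    \sum_{\nu,\nu'}w(x^2\nu)^6w(x^2\nu')^6.
  \]
  Here $\nu,\nu'\in F^\times$ satisfy $t_v^2(\nu-\nu')\in\fc\fo_v$ for
  all $v\mid\fc$.  By this congruence and \eqref{eq:w}, the summand is
  $\ll w(x^2\nu)^3\,w(x^2(\nu-\nu')/\varpi_\fc)^3$.  We sum over
  $\nu\in F^\times$ and $\nu-\nu'\in F$ using Lemma \ref{lem:count}:
  \[
    E_\fc(\beta,t)^4
    \ll C|t|^2|x|^{-2-6\delta}\bigl(1+(C|x|^2)^{-1-\delta}\bigr)
    \ll M^{O(1)}C^{1+3\delta}(C^{1/2}|t|)^{-6\delta}.\qedhere
  \]
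\end{proof}

\subsection{Products of four theta series}
\begin{lemma}\label{lem:four}
  Let $\beta_1,\dots,\beta_4$ be controlled.  Let $e\in\{\pm\}^{S_1}$
  and $(e_1,\dots,e_4):=(e,-e,-e,e)$.  Then
  \[
    \int_{t\in T}\sum_\omega\prod_{i=1}^4
    |\theta(\beta_i,\omega^{(e_i)},t_i)|\ll M^{O(1)}Q^{1+\eps}.
  \]
\end{lemma}
\begin{proof}
  By \eqref{eq:primitive}, \eqref{eq:dilate} and H\"older's inequality,
  the nontrivial $\omega$ contribute at most
  \[
    \sum_{(1)\neq\fc\mid\fq}\ \sum_{\fd_1,\dots,\fd_4\mid\fq}\
    \int_{t\in T}\prod_{i=1}^4E_\fc(\beta_i,t_i/\varpi_{\fd_i}).
  \]
  Insert Lemma \ref{lem:fourth}, bound one factor $\Delta$ by $1$, and
  integrate the other three over $[A]$.  There are $\ll Q^\eps$ terms,
  so the total is $\ll M^{O(1)}Q^{1+4\delta+\eps}$.

  Now let $\omega=\one$.  The statement is symmetric under
  $(t_1,t_4)\leftrightarrow(t_2,t_3)$ and $S_1\neq\emptyset$, so we may
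  assume that $e_v=+$ for some $v$.  Then $\one^{(e)}(0)=0$.  We drop
  the term $\xi=0$ and then apply \eqref{eq:primitive}.  For controlled
  $\beta$ and fixed $\delta'\in(0,1)$, Lemma \ref{lem:count} gives
  \[
    |\theta(\beta,\one^{(e)},t)|
    \leq\sum_{\fd\mid\fq}|t/\varpi_\fd|^{1/2}
    \sum_{\xi\in F^\times}w(mt\xi/\varpi_\fd)^7
    \ll M^2Q^\eps|t|^{-1/2-\delta'}.
  \]
  Using both $\delta'=\delta$ and $\delta'=3\delta$, we obtain
  \begin{equation}\label{eq:trivial}
    \theta(\beta,\one^{(e)},t)\ll M^2Q^\eps|t|^{-1/2-2\delta}\Delta(|t|).
  \end{equation}
  By \eqref{eq:poisson}, all four of our factors have this form, with
  arguments $t_1$, $\varpi_\fq/t_2$, $\varpi_\fq/t_3$ and $t_4$.  On
  $T$, the product of these arguments has norm $Q^{-2}$.  Integrating
  the factors $\Delta$ as before, we get
  $\ll M^{8}Q^{1+4\delta+\eps}$.  We conclude by taking $\delta$ small.
\end{proof}

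\subsection{Proof of Proposition \ref{prop:theta}}
It remains to separate the four variables in
$\Phi_0:=\otimes_{v\in S_0}\Phi_v$.  Let $V:=\otimes_{v\in S_0}V_v$.
For finite $v$ take $V_v:=1_{\fo_v}$.  For infinite $v$ take a fixed
$V_v\in C_c^\infty(F_v)$ equal to $1$ on all entries of matrices in the
support of $\Phi_v$.  By Fourier inversion,
\[
  \Phi_0\sm{x_1}{x_2}{x_3}{x_4}
  =\int_{F_{S_0}^4}\hat\Phi_0(\lambda)
  \prod_{i=1}^4\beta_{\lambda_i}(x_i)\,d\lambda,
  \qquad\beta_{\lambda_i}(x):=V(x)\psi(-\lambda_ix).
\]
For finite $v\in S_0$, the function $\Phi_v$ is invariant under
translation by $\fp_v^{n_v}M_2(\fo_v)$, so
$m_v\lambda_{i,v}\in\fo_v$ on the support of $\hat\Phi_0$.  Put
$w_\infty:=\prod_{v\mid\infty}w_v$.  Since
$\hat\beta_{\lambda_i}(x)=\hat V(x-\lambda_i)$, each
$\beta_{\lambda_i}$ is a controlled function times a scalar
$\ll w_\infty(\lambda_i)^{-7}$.  The finite places of $S_0$ contribute
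$\ll M^{O(1)}$ to the size of $\hat\Phi_0$ and to the volume of its
support.  At the infinite places we integrate by parts a number of
times depending only on $F$, using the derivative bounds of
\S\ref{sec:Phi}.  This gives
\[
  \int_{F_{S_0}^4}|\hat\Phi_0(\lambda)|
  \prod_{i=1}^4w_\infty(\lambda_i)^{-7}\,d\lambda\ll M^{O(1)}.
\]
By Lemma \ref{lem:expansion}, applied at each $v\in S_1$,
\[
  |\Theta(t)|\ll Q^{-1+\eps}\int_{F_{S_0}^4}|\hat\Phi_0(\lambda)|
  \sum_{e\in\{\pm\}^{S_1}}\sum_\omega\prod_{i=1}^4
  |\theta(\beta_{\lambda_i},\omega^{(e_i)},t_i)|\,d\lambda.
\]
We integrate over $T$ and apply Lemma \ref{lem:four}. \qed

\appendix
\section{Character sum calculations}\label{sec:app}
We prove Lemma \ref{lem:expansion}.  Drop the subscript $v$ and recall
that $n\in\{1,2\}$.  Set $\cR:=\fo/\fp^n$, $r:=\#\cR$,
$r':=\#\cR^\times$ and $\psi_0(x):=\psi(x/\varpi^n)$.  Characters of
$\cR^\times$ are extended by zero, and $\chi$ is primitive.  Both sides
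of the lemma are supported on $M_2(\fo)$ and factor through $M_2(\cR)$.
Write
\[
  P_\omega^\pm:=\omega^{(\pm)}(a)\,\omega^{(\mp)}(b)\,
  \omega^{(\mp)}(c)\,\omega^{(\pm)}(d).
\]

\subsection{The torus average}
Let $g=\sm abcd\in\GL_2(\fo)$ and $x,y\in\fo^\times$.  Then
$a(y)^{-1}ga(x)$ lies in $J$ exactly when $ax+b=y(cx+d)$ in $\cR$.  As
$g$ is invertible, this forces $ax+b$ and $cx+d$ to be units, and then
determines $y\in\cR^\times$.  The character of $J$ takes the value
$\chi((ax+b)(cx+d)/(x\det g))$.  Hence
\[
  \Phi^\flat=\frac{[K:J]}{r'^2}\,H,\qquad
  H\sm abcd:=\bar\chi(ad-bc)\sum_{x\in\cR^\times}\chi(a+b/x)\chi(d+cx).
\]
Since $[K:J]=r(1+1/q)$, it suffices to write $H$ as a combination of
the $P_\omega^\pm$ with bounded coefficients.

Split $H=H_0+H_++H_-$ by restricting to the matrices for which,
respectively, $ad$ and $bc$ are both units, only $ad$ is a unit, and
only $bc$ is a unit.  Swapping the columns of the matrix exchanges
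$P_\omega^+$ with $P_\omega^-$.  It also carries $H_+$ to
$\chi(-1)H_-$, as the substitution $x\mapsto1/x$ shows.

Suppose that $a,b,c,d$ are units, and put $z:=bc/(ad)$.  The
substitution $x=-du_1/c$ gives
$H=\bar\chi(1-z)\sum_{u_1u_2=z}\chi(1-u_1)\chi(1-u_2)$.  By Fourier
inversion on $\cR^\times$,
\begin{gather}
  H_0=\frac1{r'}\sum_\omega g(\omega)\,
  \omega(a)\bar\omega(b)\bar\omega(c)\omega(d),\label{eq:H0}\\
  g(\omega):=\sum_{u_1,u_2\in\cR^\times}
  \chi(1-u_1)\chi(1-u_2)\bar\chi(1-u_1u_2)\omega(u_1u_2).\notag
\end{gather}
For primitive $\omega$, the function $\omega^{(-)}$ is a unimodular
multiple of $\bar\omega$.  The corresponding term of \eqref{eq:H0} thus
has the required form provided that $g(\omega)\ll r$.  We must prove
this bound, and account for $H_\pm$ and the imprimitive terms.

\subsection{The case $n=1$}
Let $\tau(\chi):=\sum_x\chi(x)\psi_0(x)$, so that $|\tau(\chi)|=q^{1/2}$.
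In $g(\omega)$ we substitute
\begin{align*}
  \tau(\bar\chi)\chi(u_i-1)&=\sum_{y_i}\bar\chi(y_i)\psi_0(u_iy_i-y_i)
  \qquad(i=1,2),\\
  \tau(\chi)\bar\chi(1-u_1u_2)&=\sum_{x_3}\chi(x_3)\psi_0(x_3-u_1u_2x_3),
\end{align*}
and set $x_1:=u_1y_1$, $x_2:=u_2y_2$, $y_3:=u_1u_2x_3$.  Then
$\tau(\bar\chi)^2\tau(\chi)g(\omega)$ is the sum in \eqref{eq:katz},
with $(\alpha_i)=(\one,\one,\chi\bar\omega)$ and
$(\beta_j)=(\chi,\chi,\bar\omega)$.  These lists are disjoint for
$\omega\neq\one$, so $|g(\omega)|\leq3q$.

Next let $\omega=\one$.  For $u_1\neq0,1$, the map
$u_2\mapsto(1-u_2)/(1-u_1u_2)$ permutes the projective line and sends
$0,\infty$ to $1,1/u_1$.  Therefore
\[
  g(\one)=-\sum_{u_1\neq0,1}\chi(1-u_1)\bigl(1+\bar\chi(u_1)\bigr)
  =1+\chi(-1).
\]
Let $U$ be the characteristic function of $abcd\neq0$.  The term
$\omega=\one$ of \eqref{eq:H0} is then $(1+\chi(-1))U/(q-1)$.  When
$ad\neq0$, the function $H_+$ equals $q-1$ if $b=c=0$, and $-1$ if
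exactly one of $b,c$ vanishes.  On the other hand,
$q^{1/2}\one^{(-)}$ equals $q-1$ at $0$ and $-1$ elsewhere.  Hence
$H_++U/(q-1)=\frac q{q-1}P_\one^+$.  Swapping the columns and adding,
we get
\[
  H_++H_-+\frac{1+\chi(-1)}{q-1}\,U
  =\frac q{q-1}\bigl(P_\one^++\chi(-1)P_\one^-\bigr).
\]
This settles the case $n=1$.

\subsection{The case $n=2$}
For each $\omega$, choose $\ell_\omega\in\cR$ with
$\omega(1+y)=\psi_0(\ell_\omega y)$ for $y\in\fp$.  It is a unit
exactly when $\omega$ is primitive.  In $g(\omega)$, replace $u_i$ with
$u_i(1+y_i)$ and sum over $y_i\in\fp/\fp^2$.  We find that a class
$(u_1,u_2)$ modulo $\fp$ contributes nothing unless $1-u_1$, $1-u_2$,
$1-u_1u_2$ are units and
\[
  \frac{\ell_\chi u_1}{1-u_1}\equiv\frac{\ell_\chi u_2}{1-u_2}
  \equiv\ell_\omega+\frac{\ell_\chi u_1u_2}{1-u_1u_2}\pmod\fp.
\]
These conditions force $u_1\equiv u_2$ and
$\ell_\omega(1-u_1^2)\equiv\ell_\chi u_1$.  There are at most two such
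classes, and none if $\ell_\omega\in\fp$.  Thus $|g(\omega)|\leq2q^2$,
and the imprimitive terms of \eqref{eq:H0} vanish.

By the column symmetry, it remains only to expand $H_+$.  Let $a,d$ be
units.  Suppose that exactly one of $b,c$ lies in $\fp$.  On each class
of $x$ modulo $\fp$, one of the factors $\chi(a+b/x)$, $\chi(d+cx)$ is
then constant and the other sums to zero, so $H=0$.  If $b,c\in\fp$,
then
\[
  H=\sum_{x\in\cR^\times}
  \psi_0\Bigl(\frac{\ell_\chi b}{ax}+\frac{\ell_\chi cx}{d}\Bigr)
  =\sum_{\substack{y,z\in\cR^\times\\adyz=\ell_\chi^2}}\psi_0(by+cz)
  =\frac r{r'}\sum_\omega\bar\omega(\ell_\chi^2)P_\omega^+.
\]
The function $\omega^{(-)}$ is supported on the units for primitive
$\omega$, and on $\fp$ for imprimitive $\omega$.  It follows that, on
all of $M_2(\cR)$,
\[
  H_+=\frac r{r'}\sum_{\omega\text{ imprimitive}}
  \bar\omega(\ell_\chi^2)P_\omega^+.
\]
This completes the proof of Lemma \ref{lem:expansion}. \qed

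\end{document}
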